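\documentclass[11pt]{article}
\usepackage[a4paper, scale={0.72,0.75}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\title{The class of countable perfect graphs has no universal member}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no countable perfect graph contains every countable perfect graph as an induced subgraph. In fact a graph with fewer than $2^{\aleph_0}$ vertices which contains them all has an induced cycle of length five. We also show that no $\omega$-categorical perfect graph contains all finite perfect graphs, and that the perfect graph sandwich problem is not the constraint satisfaction problem of an $\omega$-categorical structure. This settles a case left open by the work of Bodirsky and Guzm\'an-Pro \cite{BG25}. The proof encodes binary words by perfect graphs, in such a way that two of these graphs can be glued along a fixed finite set without creating an induced five-cycle exactly when one word is a prefix of the other.
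\end{abstract}

\section{Introduction}

The study of universal graphs goes back to Rado \cite{Rad64}, who built a countable graph having every countable graph as an induced subgraph. Henson \cite{Hen71} did the same within the graphs with no clique of a given size. Since then much work has gone into deciding which classes have a countable universal member. The answer is negative for planar graphs, as Pach \cite{Pac81} showed in reply to a question of Ulam (see \cite{HMSTW} for a strengthening). It is also negative for the graphs with no cycle of length four \cite{HP84}, or of length five \cite{CK94}, as a not necessarily induced subgraph. Cherlin, Shelah and Shi \cite{CSS99} developed a general theory for classes defined by forbidden subgraphs. In this article we treat the class of perfect graphs.

Several of its main subclasses do have a countable universal member. For bipartite graphs one takes the random bipartite graph, for their line graphs the line graph of $K_{\aleph_0,\aleph_0}$, and for comparability graphs the comparability graph of the generic partial order. These three graphs are moreover $\omega$-categorical. This property has recently gained an algorithmic meaning. Bodirsky and Guzm\'an-Pro \cite{BG25} showed that many graph sandwich problems are constraint satisfaction problems over an infinite template, and that an $\omega$-categorical universal graph makes the algebraic theory of such problems available. Their work leaves open whether the perfect graphs, whose sandwich problem goes back to Golumbic, Kaplan and Shamir \cite{GKS95}, have such a graph.

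We show that they do not, and that they have no countable universal graph of any kind. More precisely, the least number of vertices of a perfect graph containing all countable perfect graphs is $2^{\aleph_0}$. The lower bound remains true if the large graph is only required to avoid the induced five-cycle, and only has to contain the perfect graphs of pathwidth at most $199$. The same construction shows that the perfect graph sandwich problem has no $\omega$-categorical template, and that finite perfect graphs have no precompact Ramsey expansion.

As in \cite{HP84,CK94}, we attach a graph to each binary sequence and finish by counting. In those proofs, two embeddings which agree on a suitable finite set are forced to agree on an infinite set. This cannot happen here, because duplicating a vertex preserves perfection \cite{Lov72}. Instead we let the two embeddings be disjoint outside the finite set, and we force an infinite sequence of non-edges \emph{between} their images. The $i$-th non-edge compares the $i$-th letters of the two sequences and then forces the next non-edge. The difficulty is to obtain this behaviour from graphs which are themselves perfect.

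Section~\ref{sec:background} fixes the terminology and states the results that we quote. In Section~\ref{sec:words} we associate a graph to each binary word and prove that it is perfect. In Section~\ref{sec:prefix} we determine when two of these graphs can be glued, and we deduce the main theorems.

\section{Background}\label{sec:background}

\subsection{Definitions}

Graphs are simple and may be infinite. An \emph{embedding} of $G$ into $U$ is an isomorphism from $G$ onto an induced subgraph of $U$. When one exists we say that $U$ \emph{contains} $G$, and otherwise that $U$ is \emph{$G$-free}. A member of a class is \emph{universal} if it contains all members of the class. A \emph{hole} is an induced cycle of length at least $4$, and an \emph{antihole} of $G$ is a hole of the complement $\overline G$. We write $C_5$ for the cycle of length five and $P_4$ for the path with four vertices. Both are isomorphic to their complements.

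A graph is \emph{perfect} if the chromatic number of each of its finite induced subgraphs equals the clique number of that subgraph. A graph has \emph{pathwidth at most $k$} if there is a finite or infinite sequence of sets of at most $k+1$ vertices such that each edge lies in one of the sets, and the sets containing any given vertex form a nonempty interval of the sequence.

A finite or countable structure is \emph{$\omega$-categorical} if, for every $k$, its automorphism group has finitely many orbits on $k$-tuples. For infinite structures this agrees with the model-theoretic definition, by the Ryll-Nardzewski theorem.

Let $\mathcal C$ be a class of finite graphs, closed under isomorphism. An instance of the \emph{sandwich problem} for $\mathcal C$ is a triple $(V,E,N)$, where $V$ is a finite set and $E,N$ are disjoint sets of pairs of elements of $V$. It is \emph{positive} if some graph of $\mathcal C$ with vertex set $V$ has all pairs of $E$ as edges and all pairs of $N$ as non-edges. We regard an instance as a structure with two symmetric binary relations. A structure $T$ with two binary relations is a \emph{template} for the problem if the positive instances are exactly the instances which have a homomorphism to $T$.

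An \emph{expansion} of $\mathcal C$ is a class $\mathcal K$ of finite graphs equipped with additional relations, closed under isomorphisms and induced substructures, whose underlying graphs are exactly the members of $\mathcal C$. It is \emph{precompact} if each graph underlies only finitely many members of $\mathcal K$. It has the \emph{amalgamation property} if, for all embeddings $e_1\colon B_0\to B_1$ and $e_2\colon B_0\to B_2$ between members of $\mathcal K$, there are $B\in\mathcal K$ and embeddings $f_i\colon B_i\to B$ such that $f_1e_1=f_2e_2$.

\subsection{Some known results}

We check perfection by means of the strong perfect graph theorem. With the definition above, it extends at once from finite graphs to all graphs.

\begin{theo}\cite{CRST06}\label{thm:spgt}
A graph is perfect if and only if it has no hole of odd length and no antihole of odd length.
\end{theo}

In particular the complement of a perfect graph is perfect, a fact first proved by Lov\'asz \cite{Lov72}.

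The next statement serves only to show that our lower bound is attained. It follows from the existence and the universality of $\aleph_1$-saturated elementary extensions.

\begin{theo}\cite[Section 5.1]{ChK90}\label{thm:saturated}
For every countably infinite graph $D$ there is a graph $M$ with $2^{\aleph_0}$ vertices which contains the same finite graphs as $D$ and has the following property. If a graph has at most $\aleph_1$ vertices and all its finite induced subgraphs embed into $D$, then it embeds into $M$.
\end{theo}

Finally, the link with Ramsey theory is a theorem of Ne\v{s}et\v{r}il. We use Ramsey classes only through this statement; the definitions are in \cite{Nes05}.

\begin{theo}\cite{Nes05}\label{thm:ramsey}
Let $\mathcal K$ be a class of finite linearly ordered relational structures, closed under isomorphisms and induced substructures, and with the joint embedding property. If $\mathcal K$ is a Ramsey class, then it has the amalgamation property.
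\end{theo}

By a \emph{Ramsey expansion} we mean an expansion which satisfies all the hypotheses of Theorem~\ref{thm:ramsey}.

\section{Perfect graphs and binary words}\label{sec:words}

In this section we associate a graph $G_w$ to every word $w$ and prove that it is perfect. A \emph{word} is a nonempty finite or infinite sequence $w=w_0w_1\ldots$ over $\{0,1\}$.

A \emph{colour} is one of the $12$ pairs $\gamma=(r,e)$ with $r\in\mathbb Z/6\mathbb Z$ and $e\in\{0,1\}$. We call $r$ the \emph{residue} of $\gamma$. A \emph{type} is one of the $24$ symbols $X_\gamma$, $Y_\gamma$, where $\gamma$ is a colour. The following unordered pairs of types are said to be \emph{linked}:
\begin{itemize}
\item $\{X_\gamma,X_\delta\}$ and $\{Y_\gamma,Y_\delta\}$, whenever the residues of $\gamma$ and $\delta$ differ by $\pm1$;
\item $\{X_\gamma,Y_\delta\}$, whenever $\gamma\neq\delta$ and the residues of $\gamma$ and $\delta$ are equal.
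\end{itemize}
There are $24+24+12=60$ linked pairs.

\begin{defi}\label{def:graph}
Let $w$ be a word. For each position $i$ of $w$, the graph $G_w$ has two \emph{rail vertices} $x_i$ and $y_i$. Both have \emph{index} $i$, \emph{level} $\lfloor i/2\rfloor$ and colour $\gamma=(i \bmod 6,\,w_i)$. The type of $x_i$ is $X_\gamma$ and the type of $y_i$ is $Y_\gamma$. The edges between rail vertices are
\begin{itemize}
\item the \emph{short edges} $x_ix_{i+1}$ and $y_iy_{i+1}$;
\item the \emph{long edges}, which join any two rail vertices whose levels differ by at least $2$.
\end{itemize}
The remaining vertices form a set $S$ which does not depend on $w$. It consists of
\begin{itemize}
\item for each colour $\gamma$, a vertex $s_\gamma$ adjacent to all rail vertices of colour $\gamma$;
\item for each linked pair $L=\{P,Q\}$, three vertices $p_{L,P}$, $p_{L,Q}$ and $q_L$. The vertex $p_{L,P}$ is adjacent to all rail vertices of type $P$, the vertex $p_{L,Q}$ to all those of type $Q$, and $q_L$ to all those of type $P$ or $Q$. In addition $p_{L,P}$ is adjacent to $p_{L,Q}$.
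\end{itemize}
The graph has no other edges.
\end{defi}

Thus $|S|=12+3\cdot 60=192$. We denote the level of a rail vertex $a$ by $\lambda(a)$.

\begin{lem}\label{lem:basic}
The graph $G_w$ has the following properties.
\begin{itemize}
\item[a.] Two rail vertices with the same colour and different indices are joined by a long edge.
\item[b.] If $\{P,Q\}$ is linked, the rail vertices of type $P$ or $Q$ form a clique.
\item[c.] The rail vertices of two consecutive levels induce a forest.
\end{itemize}
\end{lem}

\begin{proof}
Rail vertices whose indices differ by at least $4$ are joined by a long edge. Distinct indices with the same residue differ by at least $6$, which proves a. It also shows that each type is a clique.

Consider now two rail vertices with linked types. If their residues differ by $\pm1$, their indices differ by $1$ or by at least $5$. In the first case they are joined by a short edge, and in the second by a long one. If their residues are equal, their colours are different, so their indices are different and they are joined by a long edge. This proves b.

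Two consecutive levels span only short edges, which gives c.
\end{proof}

We deal with antiholes first.

\begin{lem}\label{lem:antiholes}
The graph $G_w$ has no antihole of length at least $7$.
\end{lem}

\begin{proof}
Suppose that $C$ is a hole of $\overline{G_w}$ of length $n\geq7$. For every vertex $a$ of $C$, the $n-3\geq4$ vertices of $C$ which are adjacent to $a$ in $G_w$ induce a path in $\overline{G_w}$. As $P_4$ is self-complementary, the neighbourhood of $a$ in $G_w$ contains $P_4$.

This excludes the vertices of $S$. Indeed, by Lemma~\ref{lem:basic}, the neighbourhood of $q_L$ is a clique, and that of $p_{L,P}$ is a clique together with one more vertex. In the neighbourhood of $s_\gamma$, each vertex is adjacent to all the others except the one with the same index. None of these graphs contains $P_4$. Hence $C$ consists of rail vertices. Consecutive vertices of $C$ are non-adjacent in $G_w$, so their levels differ by at most $1$.

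Any five vertices of $C$ span at most four edges of $C$, hence at least six edges of $G_w$. By Lemma~\ref{lem:basic}~c., two consecutive levels therefore contain at most four vertices of $C$. Let $j$ and $j+r$ be the lowest and the highest level met by $C$. Since $n>4$, we have $r\geq2$. Choose a vertex of $C$ on each of these two levels. They divide $C$ into two paths, each of which meets every intermediate level.

If $r=2$, level $j+1$ contains at least two vertices of $C$. Counting the vertices on levels $j,j+1$ and on levels $j+1,j+2$ gives $n\leq4+4-2=6$, a contradiction.

If $r\geq3$, each of the two paths has an edge between levels $j+1$ and $j+2$, and both ends of this edge are interior vertices of the path. Since $C$ is induced in $\overline{G_w}$, no edge of $\overline{G_w}$ joins these two edges. Their four ends then induce a cycle in $G_w$, contradicting Lemma~\ref{lem:basic}~c.
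\end{proof}

For holes, the reason for placing two indices on each level becomes visible: a level begins with an even index and ends with an odd one.

\begin{lem}\label{lem:holes}
Every hole of $G_w$ has even length.
\end{lem}

\begin{proof}
Suppose that $C$ is a hole of odd length, so that $|C|\geq5$.

The neighbourhood of $q_L$ is a clique, so $q_L$ is not on $C$. Suppose that $p_{L,P}$ is on $C$, where $L=\{P,Q\}$. Its two neighbours on $C$ are non-adjacent, so they are $p_{L,Q}$ and a vertex of type $P$. In the same way, the other neighbour of $p_{L,Q}$ on $C$ has type $Q$. By Lemma~\ref{lem:basic}~b.\ these four vertices form a cycle, which is impossible. Hence $C$ uses only rail vertices and vertices $s_\gamma$.

Give each rail vertex the parity of its index, and give $s_{(r,e)}$ the parity of $r+1$. This makes sense because $6$ is even. Every edge of $C$ which is not long joins vertices of opposite parities. It follows that $C$ has a long edge, and that
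\begin{equation}\label{eq:parity}
\parbox{0.85\linewidth}{a subpath of $C$ with no long edge, whose ends are rail vertices of indices $i$ and $i'$, has length congruent to $i-i'$ modulo $2$.}
\end{equation}

We next describe the long edges of $C$. If $ab$ and $bc$ are consecutive long edges of $C$, then $a$ and $c$ are non-adjacent. So $\lambda(a)$ and $\lambda(c)$ are both larger or both smaller than $\lambda(b)$. If all the edges of $C$ were long, the level would thus go alternately up and down, and $|C|$ would be even. So some edge of $C$ is not long.

Now let $ab$ and $a'b'$ be two disjoint long edges of $C$. Name their ends so that $\lambda(a)<\lambda(b)$, $\lambda(a')<\lambda(b')$ and $\lambda(a)\leq\lambda(a')$. Then $\lambda(b')\geq\lambda(a)+2$, so $ab'$ is a long edge, and it belongs to $C$ because $C$ is induced. Thus any two disjoint long edges of $C$ are joined by a long edge of $C$. Consequently the long edges of $C$ form a single path $F$. This path has at most three edges, since the first and fourth edges of a path are not joined by an edge of that path.

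Let $u$ and $v$ be the ends of $F$, and let $F'$ be the other path of $C$ between them. It has at least two edges, none of them long. An interior rail vertex of $F'$ is incident with no long edge of $C$. Since $C$ is induced,
\begin{equation}\label{eq:near}
|\lambda(z)-\lambda(a)|\leq1\quad\text{for every interior rail vertex $z$ of $F'$ and every rail vertex $a$ of $C$.}
\end{equation}

We claim that the first and last edges of $F'$ are short. Otherwise, by symmetry, $F'$ begins with $u,s_\gamma,u'$, where $u$ and $u'$ have colour $\gamma$. Let $t$ be the neighbour of $u$ on $F$, so that $|\lambda(t)-\lambda(u)|\geq2$. The vertices $u$ and $u'$ are at distance two on $C$ and are therefore non-adjacent. By Lemma~\ref{lem:basic}~a.\ they have the same index, hence the same level. So $t$ is adjacent to $u'$, and $t,u,s_\gamma,u'$ is a cycle of length four within $C$. This contradiction proves the claim.

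In particular $F'$ has an interior rail vertex; let $j$ be its level. By \eqref{eq:near}, all rail vertices of $C$ lie on levels $j-1$, $j$ and $j+1$. So every edge of $F$ joins level $j-1$ to level $j+1$. By \eqref{eq:near} again, all interior rail vertices of $F'$ lie on level $j$. Each of $u$ and $v$ is therefore joined to level $j$ by a short edge. Its index is the odd number $2j-1$ if it lies on level $j-1$, and the even number $2j+2$ if it lies on level $j+1$.

The length of $F$ is odd exactly when $u$ and $v$ lie on different levels, that is, when their indices have different parities. By \eqref{eq:parity}, this happens exactly when the length of $F'$ is odd. Hence $|C|$ is even, a contradiction.
\end{proof}

The graphs $G_w$ are dense, but their complements are thin. We write $H_w=\overline{G_w}$.

\begin{theo}\label{thm:perfect}
For every word $w$, the graphs $G_w$ and $H_w$ are perfect, and $H_w$ has pathwidth at most $199$.
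\end{theo}

\begin{proof}
The vertices of an antihole of length $5$ also form a hole. By Lemmas~\ref{lem:antiholes} and~\ref{lem:holes}, $G_w$ therefore has no odd hole and no odd antihole, and Theorem~\ref{thm:spgt} applies to both graphs.

In $H_w$, the levels of two adjacent rail vertices differ by at most $1$. Let $B_j$ consist of $S$ and of the rail vertices of levels $j$ and $j+1$. Each $B_j$ has at most $192+8=200$ elements, and the sequence $B_0,B_1,\ldots$ gives the bound on the pathwidth.
\end{proof}

\section{From the universality problem to a prefix relation}\label{sec:prefix}

We now study how two graphs $G_u$ and $G_v$ can lie together in a $C_5$-free graph.

The subgraph induced by $S$ is the same in all the graphs $G_w$, and Definition~\ref{def:graph} prescribes for each type a set of neighbours in $S$. These $24$ sets are distinct. Indeed the vertices $s_\gamma$ determine the colour, and $X_\gamma$ is distinguished from $Y_\gamma$ by $q_L$ for any linked pair $L=\{X_\gamma,X_\delta\}$.

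Let $U$ be any graph having $G_w[S]$ as an induced subgraph. We say that a vertex of $U$ outside $S$ \emph{has type $P$} if its set of neighbours in $S$ is the one prescribed for $P$. Vertices with different types are distinct. The next lemma gives the two rules that we need; they are shown in Figure~\ref{fig:rules}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt}]
\begin{scope}
\node[v,label=above:{$q_L$}] (q) at (90:1.1) {};
\node[v,label=left:{$a$}] (a) at (162:1.1) {};
\node[v,label=right:{$b$}] (b) at (18:1.1) {};
\node[v,label=below:{$p_{L,P}$}] (p) at (234:1.1) {};
\node[v,label=below:{$p_{L,Q}$}] (r) at (306:1.1) {};
\draw[thick] (a)--(q)--(b)--(r)--(p)--(a);
\draw[dashed] (a)--(b);
\end{scope}
\begin{scope}[xshift=5.5cm]
\node[v,label=above:{$s_\gamma$}] (s) at (90:1.1) {};
\node[v,label=left:{$a$}] (c) at (162:1.1) {};
\node[v,label=right:{$b$}] (d) at (18:1.1) {};
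\node[v,label=below:{$a'$}] (e) at (234:1.1) {};
\node[v,label=below:{$b'$}] (f) at (306:1.1) {};
\draw[thick] (e)--(c)--(s)--(d)--(f);
\draw[dashed] (e)--(f);
\end{scope}
\end{tikzpicture}
\caption{In a $C_5$-free graph, the dashed pair must be an edge on the left and a non-edge on the right.}
\label{fig:rules}
\end{figure}

\begin{lem}\label{lem:rules}
Suppose that $U$ is $C_5$-free.
\begin{itemize}
\item[a.] Two vertices of $U$ whose types are linked are adjacent.
\item[b.] Let $\gamma$ be a colour of residue $r$, and let $\delta,\delta'$ be colours of residue $r+1$. Let $a,b,a',b'$ be vertices of $U$ of types $X_\gamma,Y_\gamma,X_\delta,Y_{\delta'}$ respectively. If $ab$, $ab'$ and $a'b$ are non-edges, then so is $a'b'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L=\{P,Q\}$ be linked, and let $a$ and $b$ have types $P$ and $Q$. If they were non-adjacent, then $a,q_L,b,p_{L,Q},p_{L,P}$ would be an induced $C_5$. This proves a.

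Under the hypotheses of b., the pairs $aa'$ and $bb'$ are edges by a. The vertex $s_\gamma$ is adjacent to $a$ and $b$, and not to $a'$ or $b'$. If $a'b'$ were an edge, then $s_\gamma,a,a',b',b$ would be an induced $C_5$.
\end{proof}

Put $A=S\cup\{x_0\}$. This set of $193$ vertices is part of the vertex set of every $G_w$ and every $H_w$. Two words are \emph{comparable} if one is a prefix of the other, equality being allowed.

\begin{theo}\label{thm:prefix}
For two words $u$ and $v$, the following statements are equivalent.
\begin{itemize}
\item[a.] The words $u$ and $v$ are comparable.
\item[b.] There are embeddings of $G_u$ and $G_v$ into one perfect graph which agree on $A$.
\item[c.] There are embeddings of $G_u$ and $G_v$ into one $C_5$-free graph which agree on $A$.
\end{itemize}
The same holds with $H_u$ and $H_v$ in place of $G_u$ and $G_v$.
\end{theo}

\begin{proof}
If $u$ is a prefix of $v$, then $G_u$ is an induced subgraph of $G_v$, which is perfect by Theorem~\ref{thm:perfect}. So a.\ implies b. Perfect graphs are $C_5$-free, so b.\ implies c.

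Assume c., and let $f\colon G_u\to U$ and $g\colon G_v\to U$ be the two embeddings. We identify $S$ with its image in $U$. Then $f$ and $g$ send each rail vertex to a vertex of the same type. For each position $i$ common to $u$ and $v$, set
\[
(a_i,b_i)=
\begin{cases}
(f(x_i),\,g(y_i)) & \text{if $i$ is even,}\\
(g(x_i),\,f(y_i)) & \text{if $i$ is odd.}
\end{cases}
\]
The types of $a_i$ and $b_i$ are $X_\gamma$ and $Y_{\gamma'}$, where $\gamma$ and $\gamma'$ are the colours $(i\bmod 6,u_i)$ and $(i\bmod 6,v_i)$ in some order. If $u_i\neq v_i$, these types are linked. By Lemma~\ref{lem:rules}~a., we therefore have $u_i=v_i$ whenever $a_ib_i$ is a non-edge. It remains to prove, by induction on $i$, that $a_ib_i$ is always a non-edge.

For $i=0$ we have $a_0=f(x_0)=g(x_0)$ and $b_0=g(y_0)$, and $x_0y_0$ is a non-edge of $G_v$.

Suppose that $a_ib_i$ is a non-edge and that $i+1$ is a common position. Then $u_i=v_i$, so $a_i$ and $b_i$ have types $X_\gamma$ and $Y_\gamma$ for one and the same colour $\gamma$. The vertices $a_i$ and $b_{i+1}$ are the images of $x_i$ and $y_{i+1}$ under the same embedding. No short or long edge joins $x_i$ to $y_{i+1}$, so $a_ib_{i+1}$ is a non-edge. Likewise $a_{i+1}$ and $b_i$ are the images of $x_{i+1}$ and $y_i$ under the other embedding, so $a_{i+1}b_i$ is a non-edge. By Lemma~\ref{lem:rules}~b., $a_{i+1}b_{i+1}$ is a non-edge. This completes the induction, and a.\ follows.

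The last assertion is obtained by taking complements, which preserves both perfection and $C_5$-freeness.
\end{proof}

We first apply this theorem to finite words. In the next statement, $\mathcal C$ may be the class of finite perfect graphs, the class of finite graphs with no odd hole, or the class of finite perfect graphs with no clique of size $k$, for any $k>200$.

\begin{theo}\label{thm:finite}
Let $\mathcal C$ be a class of finite $C_5$-free graphs which includes all finite perfect graphs of pathwidth at most $199$.
\begin{itemize}
\item[a.] No $\omega$-categorical $C_5$-free graph contains all members of $\mathcal C$.
\item[b.] The sandwich problem for $\mathcal C$ has no $\omega$-categorical template.
\item[c.] No precompact expansion of $\mathcal C$ has the amalgamation property. In particular $\mathcal C$ has no precompact Ramsey expansion.
\end{itemize}
\end{theo}

\begin{proof}
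Let $W=\{0^k1 : k\geq1\}$. This is an infinite set of pairwise incomparable words. By Theorem~\ref{thm:perfect}, $H_w\in\mathcal C$ for all $w\in W$. These words have the same first letter, so the graph $H_w[A]$ is the same for all of them.

For a., suppose that $U$ is such a graph, and choose an embedding $h_w\colon H_w\to U$ for each $w\in W$. There are finitely many orbits of $193$-tuples in $U$. So there are distinct $u,v\in W$ and an automorphism $\alpha$ of $U$ such that $\alpha h_u$ and $h_v$ agree on $A$. This contradicts Theorem~\ref{thm:prefix}.

For b., suppose that $T$ is such a template. Let $I_w$ be the instance on the vertex set of $H_w$ in which $E$ and $N$ are the sets of all edges and of all non-edges of $H_w$. It is positive, so there is a homomorphism $h_w\colon I_w\to T$. As above, there are distinct $u,v\in W$ and an automorphism $\alpha$ of $T$ such that $\alpha h_u$ and $h_v$ agree on $A$. Form an instance $I$ from disjoint copies of $I_u$ and $I_v$ by identifying their copies of $A$. The maps $\alpha h_u$ and $h_v$ together define a homomorphism from $I$ to $T$, so $I$ is positive. A graph of $\mathcal C$ which witnesses this is $C_5$-free, and $H_u$ and $H_v$ have embeddings into it which agree on $A$. This contradicts Theorem~\ref{thm:prefix}.

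For c., let $\mathcal K$ be a precompact expansion of $\mathcal C$. For each $w\in W$ choose $H_w^+\in\mathcal K$ with underlying graph $H_w$. By precompactness there are distinct $u,v\in W$ such that $H_u^+$ and $H_v^+$ induce the same structure on $A$. If they could be amalgamated over this structure in $\mathcal K$, the underlying graph of the amalgam would again contradict Theorem~\ref{thm:prefix}. The assertion on Ramsey expansions follows from Theorem~\ref{thm:ramsey}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:prefix} also gives a quantitative statement. Let $U$ be a finite $C_5$-free graph which contains all perfect graphs with $2n+192$ vertices and pathwidth at most $199$. Choose an embedding of $H_w$ into $U$ for each of the $2^n$ words of length $n$. Their restrictions to $A$ are distinct, so $U$ has at least $2^{n/193}$ vertices. If $U$ is allowed to contain $C_5$, polynomially many vertices suffice, since these graphs have bounded arboricity \cite{KNR92}. Questions of this kind for minor-closed classes are studied in \cite{BEGHRW}.
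\end{rem}

With infinite words we obtain our main result.

\begin{theo}\label{thm:main}
Every $C_5$-free graph which contains all countable perfect graphs of pathwidth at most $199$ has at least $2^{\aleph_0}$ vertices. Consequently:
\begin{itemize}
\item[a.] the class of countable perfect graphs has no universal member;
\item[b.] the least number of vertices of a perfect graph containing all countable perfect graphs is $2^{\aleph_0}$;
\item[c.] the class of perfect graphs with at most $\aleph_1$ vertices has a universal member if and only if the continuum hypothesis holds.
\end{itemize}
\end{theo}

\begin{proof}
Let $U$ be a graph as in the first sentence, with $\kappa$ vertices. The cardinal $\kappa$ is infinite. By Theorem~\ref{thm:perfect}, there is an embedding $h_w\colon H_w\to U$ for every infinite word $w$. Distinct infinite words are incomparable, so by Theorem~\ref{thm:prefix} the restrictions of the maps $h_w$ to $A$ are pairwise distinct. Hence
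\[
2^{\aleph_0}\leq\kappa^{193}=\kappa .
\]
This proves the first assertion, and with it a., the lower bound in b., and the necessity of the continuum hypothesis in c.

For the remaining assertions, let $D$ be the disjoint union of one copy of each finite perfect graph. It is countable and perfect. The graph $M$ given by Theorem~\ref{thm:saturated} contains the same finite graphs as $D$, so it is perfect. It has $2^{\aleph_0}$ vertices and contains every perfect graph with at most $\aleph_1$ vertices. This completes the proofs of b.\ and c.
\end{proof}

\paragraph*{Open problems}
The countable perfect graphs with clique number at most $k$ have a universal member for $k=2$, where they are the bipartite graphs. By Theorem~\ref{thm:main} they have none for $k\geq200$. We have not tried to optimize this constant, and we do not know the answer for $k=3$. Since the graphs $G_w$ have holes of lengths four and six, our construction also says nothing about weakly chordal graphs or about graphs with no even hole.

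Finally, we have shown that a countable graph which contains all countable perfect graphs must contain $C_5$. It would be interesting to know which other finite imperfect graphs it must contain, beginning with the longer odd cycles.

\begin{thebibliography}{99}

\bibitem{BEGHRW}
P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud, and A.~Wesolek.
\newblock Faithful universal graphs for minor-closed classes.
\newblock arXiv:2504.19582, 2025.

\bibitem{BG25}
M.~Bodirsky and S.~Guzm\'an-Pro.
\newblock A CSP approach to graph sandwich problems.
\newblock arXiv:2510.09128, 2025.

\bibitem{ChK90}
C.~C. Chang and H.~J. Keisler.
\newblock {\em Model Theory}.
\newblock North-Holland, 3rd edition, 1990.

\bibitem{CK94}
G.~Cherlin and P.~Komj\'ath.
\newblock There is no universal countable pentagon-free graph.
\newblock {\em J. Graph Theory}, 18(4):337--341, 1994.

\bibitem{CSS99}
G.~Cherlin, S.~Shelah, and N.~Shi.
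\newblock Universal graphs with forbidden subgraphs and algebraic closure.
\newblock {\em Adv. in Appl. Math.}, 22:454--491, 1999.

\bibitem{CRST06}
M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas.
\newblock The strong perfect graph theorem.
\newblock {\em Ann. of Math.}, 164:51--229, 2006.

\bibitem{GKS95}
M.~C. Golumbic, H.~Kaplan, and R.~Shamir.
\newblock Graph sandwich problems.
\newblock {\em J. Algorithms}, 19:449--473, 1995.

\bibitem{HP84}
A.~Hajnal and J.~Pach.
\newblock Monochromatic paths in infinite coloured graphs.
\newblock In {\em Finite and Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 37, pages 359--369. North-Holland, 1984.

\bibitem{Hen71}
C.~W. Henson.
\newblock A family of countable homogeneous graphs.
\newblock {\em Pacific J. Math.}, 38:69--83, 1971.

\bibitem{HMSTW}
T.~Huynh, B.~Mohar, R.~\v{S}\'amal, C.~Thomassen, and D.~R. Wood.
\newblock Universality in minor-closed graph classes.
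\newblock arXiv:2109.00327, 2021.

\bibitem{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich.
\newblock Implicit representation of graphs.
\newblock {\em SIAM J. Discrete Math.}, 5:596--603, 1992.

\bibitem{Lov72}
L.~Lov\'asz.
\newblock Normal hypergraphs and the perfect graph conjecture.
\newblock {\em Discrete Math.}, 2:253--267, 1972.

\bibitem{Nes05}
J.~Ne\v{s}et\v{r}il.
\newblock Ramsey classes and homogeneous structures.
\newblock {\em Combin. Probab. Comput.}, 14:171--189, 2005.

\bibitem{Pac81}
J.~Pach.
\newblock A problem of Ulam on planar graphs.
\newblock {\em European J. Combin.}, 2:357--361, 1981.

\bibitem{Rad64}
R.~Rado.
\newblock Universal graphs and universal functions.
\newblock {\em Acta Arith.}, 9:331--340, 1964.

\end{thebibliography}
\end{document}
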